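\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}

\newcounter{case}[section]
\newcommand{\caseheading}{\refstepcounter{case}%
  \par\medskip\noindent\textbf{Case \arabic{case}. }\ignorespaces}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\F}{\mathbb{F}_3}
\newcommand{\E}{\mathbb{E}}

\title{Improved Bounds on the Tur\'an Density of $C_{10}$\\ in the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
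\maketitle

\begin{abstract}
Let $\pi_\square(H)$ be the limit, as $n\to\infty$, of the largest proportion of the edges of the hypercube $Q_n$ that can be kept without creating a copy of the graph $H$.
We show that
\[
    \frac{6}{47}\leq\pi_\square(C_{10})\leq\frac14 .
\]
The previous bounds, $1/8$ and $0.36577$, are due to Peji\'c, who asked whether $\pi_\square(C_{10})$ equals $1/8$ and whether it equals $\pi_\square(C_6)$.
Our result answers both questions in the negative.
The upper bound comes from a random walk of length three.
The lower bound extends Peji\'c's construction over $\F$ to linearly dependent sets of vectors.
\end{abstract}

\section{Introduction}

The hypercube $Q_n$ has the binary strings of length $n$ as its vertices, and its edges join the strings at Hamming distance one.
The coordinate in which the endpoints of an edge differ is the \emph{direction} of that edge.
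It is an element of $[n]=\{1,\ldots,n\}$.
We write $e(G)$ for the number of edges of a graph $G$, and call $G$ \emph{$H$-free} if none of its subgraphs is isomorphic to $H$.
The largest value of $e(G)$ over the $H$-free graphs $G\subseteq Q_n$ is denoted by $\ex(Q_n,H)$.
By averaging over subcubes, $\ex(Q_n,H)/e(Q_n)$ does not increase with $n$.
Its limit $\pi_\square(H)$ is the \emph{hypercube Tur\'an density} of $H$.

The most studied case is that of even cycles.
By work of Chung~\cite{chung} and of F\"uredi and \"Ozkahya~\cite{FOe}, see also Conlon~\cite{conlon}, all even cycles other than $C_4$, $C_6$, and $C_{10}$ have density zero.
None of the three remaining densities is known.
Taking alternate edge layers gives $\pi_\square(C_4)\geq1/2$, and Zhou, Ma, Yang, Ren, Yang, and Li~\cite{ZMYRYL} recently showed that $\pi_\square(C_4)<0.591$.
Results of Conder~\cite{conder} and Baber~\cite{baber} give $1/3\leq\pi_\square(C_6)\leq0.36577$.

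For $C_{10}$, a theorem of Axenovich and Martin~\cite{AM} gives the upper bound $1/\sqrt2$.
Grebennikov and Marciano~\cite{GM} showed that the density is positive by adapting the daisy-free hypergraphs of Ellis, Ivan, and Leader~\cite{EIL}.
Peji\'c~\cite{pejic} then proved
\[
    \frac18\leq\pi_\square(C_{10})\leq\pi_\square(C_6)\leq0.36577
\]
and asked whether either of the first two inequalities is an equality.
We know of no later improvement.
In particular, Feng~\cite{feng} has since found denser daisy-free hypergraphs, but notes that the bound they give for $C_{10}$ is weaker than Peji\'c's.

We show that both inequalities are strict.
For the upper bound, we do not pass through $C_6$-free graphs.
We show instead that two kinds of walks of length five are rare in a $C_{10}$-free graph, and that this alone limits the average degree.
The first of these two counts adapts an argument from~\cite{pejic}.
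For the lower bound, we use the $C_{10}$-free graph of~\cite{pejic}, whose vertices correspond to bases over $\F$, and the device from~\cite{pejic} of repeating a random construction in rounds.
The new step is to place many further graphs of the same kind on vertices that fail the basis condition.

\begin{theorem}\label{main}
As $n\to\infty$,
\[
    \ex(Q_n,C_{10})\leq\left(\frac14+O\left(\frac1n\right)\right)e(Q_n).
\]
\end{theorem}

\begin{theorem}\label{main2}
If $n\geq2$, then
\[
    \ex(Q_n,C_{10})>\frac{6}{47}\,e(Q_n).
\]
\end{theorem}

Together with Conder's bound, the two theorems yield
\[
    \frac18<\frac6{47}\leq\pi_\square(C_{10})\leq\frac14<\frac13\leq\pi_\square(C_6).
\]

\section{Proof of Theorem~\ref{main}}

Throughout this section, $H$ is a $C_{10}$-free spanning subgraph of $Q_n$, and all implicit constants are absolute.
We begin with the two counts of walks, and then use them to study a random walk of length three.

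For a vertex $x$ and $i\in[n]$, let $x+i$ be the vertex obtained by changing the $i$-th coordinate of $x$.
A walk in $Q_n$ is determined by its first vertex and its sequence of directions.
In the statements of the next two claims, different letters may denote the same direction.

\begin{claim}\label{claim: hexagon}
At most $7n^22^n$ walks in $H$ have a direction sequence of the form $(i,j,k,i,j)$.

There are at most $3n^22^n$ such walks in which $i,j,k$ are not all distinct.
To count the others, we argue as in~\cite[Claim~2.1]{pejic}.
Fix the first vertex $x$ and the direction $k$.
Call $(i,j)$ \emph{good} if $i,j,k$ are distinct and $H$ contains the path
\[
    x,\quad x+i,\quad x+i+j,\quad x+i+j+k,\quad x+j+k,\quad x+k.
\]
Each inner vertex of this path differs from $x$ in coordinate $i$ or $j$, and agrees with $x$ outside $\{i,j,k\}$.
Two good pairs with no common entry would therefore give two internally disjoint paths of length five from $x$ to $x+k$, which together form a $C_{10}$.
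So if there is a good pair, then every good pair shares an entry with it, and there are at most $4n$ good pairs.
Summing over $x$ and $k$ gives at most $4n^22^n$ further walks.
This proves Claim~\ref{claim: hexagon}.
\end{claim}

\begin{claim}\label{claim: parallel}
At most $7n^32^n$ walks in $H$ have a direction sequence of the form $(i,j,k,\ell,i)$.

There are at most $6n^32^n$ such walks in which $i,j,k,\ell$ are not all distinct.
Now fix $x$ and distinct directions $j,k,\ell$.
For $i\notin\{j,k,\ell\}$, the walk from $x$ with directions $(i,j,k,\ell,i)$ is a path ending at $x+j+k+\ell$.
Outside $\{j,k,\ell\}$, each of its inner vertices differs from $x$ in coordinate $i$ and in no other.
Hence two different values of $i$ give internally disjoint paths of length five with the same endpoints, and $H$ contains at most one of these paths.
This accounts for at most $n^32^n$ further walks and proves Claim~\ref{claim: parallel}.
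\end{claim}

Let $\delta=e(H)/e(Q_n)$, so that $H$ has average degree $\delta n$.
We may assume that $\delta\geq1/4$, that is, $e(H)\geq n2^n/8$.
Delete vertices of current degree less than $n/16$, one at a time, for as long as possible.
At most $n2^n/16$ edges are lost.
The average degree never decreases, because each deleted vertex has degree less than half the current average.
Writing $d(x)$ for the degree of $x$ in the remaining graph $G$, we have
\begin{equation}\label{equation: G}
    e(G)\geq\frac{n2^n}{16},\qquad
    \min_{x\in V(G)}d(x)\geq\frac n{16},\qquad
    \overline d:=\frac{2e(G)}{|V(G)|}\geq\delta n.
\end{equation}
Let $D(x)\subseteq[n]$ consist of the directions of the edges of $G$ at $x$, so that $|D(x)|=d(x)$.

Choose an ordered pair $(x_1,x_2)$ of adjacent vertices of $G$ uniformly at random.
Then choose, independently and uniformly, a neighbor $x_0$ of $x_1$ and a neighbor $x_3$ of $x_2$ in $G$.
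By~\eqref{equation: G}, any given walk $x_0x_1x_2x_3$ in $G$ is obtained with probability
\begin{equation}\label{equation: walk}
    \frac1{2e(G)d(x_1)d(x_2)}\leq\frac{2^{11}}{n^32^n}.
\end{equation}
This is the stationary simple random walk on $G$, a standard way of dealing with irregular degrees (compare~\cite{AHL}).
Its distribution is invariant under reversal, and each of $x_0,\ldots,x_3$ equals a given vertex $x$ with probability $d(x)/(2e(G))$.
Given $x_2$, the vertices $x_1$ and $x_3$ are independent uniform neighbors of $x_2$.

For $y\in V(G)$, define a vector $f_y\in\mathbb R^n$ by
\[
    f_y=\frac1{d(y)}\sum_{x:\,xy\in E(G)}\frac{\mathbf 1_{D(x)}}{\sqrt{d(x)}},
\]
where $\mathbf 1_{D(x)}$ is the indicator vector of $D(x)$.
We use the Euclidean norm and inner product.

\begin{claim}\label{claim: norm}
We have $\E\|f_{x_1}\|^2=\E\|f_{x_2}\|^2\leq1/2+O(1/n)$.

The equality holds because $x_1$ and $x_2$ have the same distribution.
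Let $(i,j,k)$ be the direction sequence of $x_0x_1x_2x_3$.
Let $A$ be the event that $i\in D(x_3)$, and let $B$ be the event that $k\in D(x_0)$.
Reversing the walk exchanges these events, so $\Pr(A)=\Pr(B)$.
If both occur, then $x_0+k,x_0,x_1,x_2,x_3,x_3+i$ is a walk in $H$ with directions $(k,i,j,k,i)$.
Hence Claim~\ref{claim: hexagon} and~\eqref{equation: walk} give $\Pr(A\cap B)=O(1/n)$, and so
\[
    2\Pr(A)=\Pr(A\cup B)+\Pr(A\cap B)\leq1+O(1/n).
\]
On the other hand, given $x_1,x_2,x_3$, the direction $i$ is uniform in $D(x_1)$.
Using the symmetry between $x_1$ and $x_3$, and then the AM--GM inequality, we obtain
\begin{align*}
    \Pr(A)=\E\,\frac{|D(x_1)\cap D(x_3)|}{d(x_1)}
    &=\E\left[\frac{|D(x_1)\cap D(x_3)|}{2}\left(\frac1{d(x_1)}+\frac1{d(x_3)}\right)\right]\\
    &\geq\E\,\frac{|D(x_1)\cap D(x_3)|}{\sqrt{d(x_1)d(x_3)}}
    =\E\|f_{x_2}\|^2 .
\end{align*}
The last equality follows by conditioning on $x_2$.
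This proves Claim~\ref{claim: norm}.
\end{claim}

\begin{claim}\label{claim: orthogonal}
We have $\E\langle f_{x_1},f_{x_2}\rangle=O(1/n)$.

Conditioning on $(x_1,x_2)$ and using~\eqref{equation: G} gives
\[
    0\leq\E\langle f_{x_1},f_{x_2}\rangle
    =\E\,\frac{|D(x_0)\cap D(x_3)|}{\sqrt{d(x_0)d(x_3)}}
    \leq\frac{16}n\,\E|D(x_0)\cap D(x_3)|.
\]
The sum of $|D(x_0)\cap D(x_3)|$ over all walks $x_0x_1x_2x_3$ in $G$ counts the walks of length five in $G$ whose first and last directions agree.
By Claim~\ref{claim: parallel} and~\eqref{equation: walk}, the last expectation is therefore at most $7\cdot2^{11}$.
This proves Claim~\ref{claim: orthogonal}.
\end{claim}

It remains to compare these estimates with a lower bound on the norm of $f_{x_1}+f_{x_2}$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $S$ be the sum of the coordinates of $f_{x_1}+f_{x_2}$.
The coordinates of $f_y$ add up to the average of $\sqrt{d(x)}$ over the neighbors $x$ of $y$.
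Hence, by the convexity of $t\mapsto t^{3/2}$,
\[
    \E S=\E\sqrt{d(x_0)}+\E\sqrt{d(x_3)}
    =2\,\frac{\sum_{x\in V(G)}d(x)^{3/2}}{\sum_{x\in V(G)}d(x)}
    \geq2\sqrt{\overline d}\geq2\sqrt{\delta n}.
\]
The Cauchy--Schwarz inequality gives $S^2\leq n\|f_{x_1}+f_{x_2}\|^2$.
By Claims~\ref{claim: norm} and~\ref{claim: orthogonal},
\[
    4\delta\leq\frac{(\E S)^2}n\leq\frac{\E[S^2]}n
    \leq\E\|f_{x_1}\|^2+\E\|f_{x_2}\|^2+2\,\E\langle f_{x_1},f_{x_2}\rangle
    \leq1+O(1/n).
\]
Thus $\delta\leq1/4+O(1/n)$, as required.
\end{proof}

\section{Proof of Theorem~\ref{main2}}

We now identify the vertices of $Q_n$ with the subsets of $[n]$.
For $r\in[n]$, the \emph{edge layer} $L_r(n)$ consists of the edges between the $(r-1)$-sets, its \emph{lower vertices}, and the $r$-sets, its \emph{upper vertices}.
The theorem will follow from a bound for one layer.

\begin{proposition}\label{proposition: layer}
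Whenever $1\leq r\leq n$, the layer $L_r(n)$ has a $C_{10}$-free subgraph $H$ with
\[
    e(H)>\frac{12}{47}\,e(L_r(n)).
\]
\end{proposition}

We build $H$ from copies of Peji\'c's graph placed in subcubes.
Suppose we are given sets $W\subseteq I\subseteq[n]$ with $|W|\leq r$, a vector space $V$ of dimension $r-|W|$ over $\F$, a vector $\beta\in V$, and vectors $w_i\in V$ for $i\in I\setminus W$.
The \emph{block} defined by these data is the following subgraph of $L_r(n)$.
\begin{itemize}
    \item It contains a lower vertex $X$ if $W\subseteq X\subseteq I$ and $\beta$ together with $(w_i)_{i\in X\setminus W}$ is a basis of $V$.
    \item It contains an upper vertex $Y$ if $W\subseteq Y\subseteq I$ and $(w_i)_{i\in Y\setminus W}$ is a basis of $V$.
    \item A lower vertex $X$ of the block is joined to $X\cup\{j\}$, where $j\in I\setminus X$, if
    \[
        w_j-\beta\in\spn\{w_i:i\in X\setminus W\}.
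    \]
\end{itemize}
The last condition implies that $X\cup\{j\}$ is an upper vertex of the block.
Families of vectors are indexed, so a family with a repeated vector is not a basis.
The next lemma is~\cite[Claim~3.3]{pejic}, applied to the ground set $I\setminus W$.
For completeness, we include a short proof in the appendix.

\begin{lemma}[Peji\'c]\label{lemma: block}
Every block is $C_{10}$-free.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{proposition: layer}]
The layer $L_1(n)$ is a star, so we may assume that $k=r-1\geq1$.
Give each $i\in[n]$ three labels $v_i\in\F^k$, $g_i\in\F$, and $b_i\in\F^k$.
Define linear maps $g$ and $b$ on $\F^n$ by $g(\kappa)=\sum_i\kappa_ig_i$ and $b(\kappa)=\sum_i\kappa_ib_i$.
For $S\subseteq[n]$, let
\[
    V_S=\spn\{v_i:i\in S\},\qquad
    K_S=\Bigl\{\kappa\in\F^n:\supp\kappa\subseteq S,\ \sum_i\kappa_iv_i=0\Bigr\},
\]
so that $\dim V_S+\dim K_S=|S|$.
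Call a non-zero vector \emph{normalized} if its first non-zero coordinate is $1$.
We write $\langle\kappa\rangle$ for the line spanned by $\kappa$, and $u^\perp=\{v\in\F^k:u\cdot v=0\}$.
Every hyperplane of $\F^k$ equals $u^\perp$ for exactly one normalized $u$.

We use blocks of three kinds.
\begin{itemize}
    \item The block $F_0$ is given by
    \[
        W=\varnothing,\quad I=[n],\quad V=\F^k\times\F,\quad w_i=(v_i,g_i),\quad\beta=(0,1).
    \]
    \item For each normalized $\kappa\in\F^n$ with $K_{\supp\kappa}=\langle\kappa\rangle$ and $g(\kappa)=0$, the block $F_\kappa$ is given by
    \[
        W=\supp\kappa,\quad I=[n],\quad V=\F^k/V_W,\quad w_i=v_i+V_W,\quad\beta=b(\kappa)+V_W.
    \]
    Here $\dim V_W=|W|-1$, so $|W|\leq r$ and $\dim V=r-|W|$.
    \item For each normalized $u\in\F^k$, the block $F'_u$ is given by $W=\varnothing$ and
    \[
        I=\{i:v_i\in u^\perp\},\quad V=u^\perp\times\F\times\F,\quad w_i=(v_i,g_i,u\cdot b_i),\quad\beta=(0,0,1).
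    \]
    Here $\dim V=(k-1)+2=r$.
\end{itemize}
Let $F$ be the union of all these blocks, and call a vertex \emph{selected} if it lies in one of them.
The construction in~\cite{pejic} uses $F_0$ alone.

\begin{claim}\label{claim: disjoint}
A vertex of $L_r(n)$ lies in one of the blocks above exactly when it satisfies the corresponding condition in the following table.
The blocks are pairwise vertex-disjoint, and $F$ is $C_{10}$-free.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
    &\text{lower vertex }X&\text{upper vertex }Y\\\hline
    F_0&V_X=\F^k&V_Y=\F^k\text{ and }g|_{K_Y}\neq0\\
    F_\kappa&K_X=\langle\kappa\rangle\text{ and }b(\kappa)\notin V_X&V_Y=\F^k\text{ and }K_Y=\langle\kappa\rangle\\
    F'_u&V_X=u^\perp\text{ and }g|_{K_X}\neq0&V_Y=u^\perp\text{ and }(g,u\cdot b)\text{ is injective on }K_Y
\end{array}
\]

In each basis condition, the number of vectors is $\dim V$, so spanning and independence are equivalent.
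A lower vertex $X$ lies in $F_0$ exactly when the $v_i$ with $i\in X$ span $\F^k$.
An upper vertex $Y$ of $F_0$ must have $V_Y=\F^k$, and the linear relations among $(w_i)_{i\in Y}$ are the elements of $K_Y$ on which $g$ vanishes.
This gives the first row.

Next, $X$ lies in $F_\kappa$ exactly when $\kappa\in K_X$ and $V_X$ together with $b(\kappa)$ spans $\F^k$.
As $\dim V_X=k-\dim K_X$, this means that $K_X=\langle\kappa\rangle$ and $b(\kappa)\notin V_X$.
Likewise, $Y$ lies in $F_\kappa$ exactly when $\kappa\in K_Y$ and $V_Y=\F^k$, and in that case $K_Y$ is a line.
This gives the second row.

Finally, any vertex $S$ of $F'_u$ has $V_S=u^\perp$, and this equality implies $S\subseteq I$.
Subject to it, $X$ lies in $F'_u$ exactly when the vectors $(v_i,g_i)$ with $i\in X$ are independent, that is, when $g$ is non-zero on the line $K_X$.
Similarly, $Y$ lies in $F'_u$ exactly when no non-zero $\kappa\in K_Y$ has $g(\kappa)=u\cdot b(\kappa)=0$.
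This gives the third row.

For a lower vertex, the three rows exclude each other: $K_X$ is zero in the first, a line on which $g$ vanishes in the second, and a line on which $g$ does not vanish in the third.
For an upper vertex, $K_Y$ is a line on which $g$ does not vanish in the first row, a line on which it vanishes in the second, and a plane in the third.
Within the second and third rows, the vertex determines $\kappa$ and $u$, respectively.
So the blocks are vertex-disjoint, and $F$ is $C_{10}$-free by Lemma~\ref{lemma: block}.
This proves Claim~\ref{claim: disjoint}.
\end{claim}

Note that if $K_S=\langle\kappa\rangle$ for some set $S$, then also $K_{\supp\kappa}=\langle\kappa\rangle$.
So the block $F_\kappa$ exists whenever such a $\kappa$ is normalized and $g(\kappa)=0$.
In particular, every upper vertex $Y$ with $V_Y=\F^k$ is selected.

Now let all labels be independent and uniformly distributed.
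Fix an edge $XY$ of $L_r(n)$, with $Y=X\cup\{j\}$.
Let $p$ be the probability that $XY\in E(F)$, and let $q$ be the probability that at least one of $X$ and $Y$ is selected.

\begin{claim}\label{claim: ratio}
We have $47p>12q>0$.

Let $m=\dim K_X=k-\dim V_X$, and write $c_s=\Pr(m=s)$.
We condition on $(v_i)_{i\in X}$ and use the table in Claim~\ref{claim: disjoint}.

\caseheading $m=0$.

Here $X$ lies in $F_0$.
Given all labels of the elements of $X$, the edge $XY$ is present exactly when the uniform vector $(v_j,g_j)$ lies in a prescribed affine hyperplane.
This has probability $1/3$.

\caseheading $m=1$.

Write $K_X=\langle\kappa\rangle$ and $V_X=u^\perp$ with $\kappa$ and $u$ normalized.
The three values
\[
    \sigma=g(\kappa),\qquad\tau=u\cdot b(\kappa),\qquad\eta=u\cdot v_j
\]
are independent and uniform in $\F$.

If $\sigma\neq0$, then $X$ lies in $F'_u$.
Given all labels of the elements of $X$, the edge is present exactly when $\eta=0$ and $(v_j,g_j,u\cdot b_j)$ lies in a prescribed affine hyperplane of $u^\perp\times\F\times\F$.
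Given $\eta=0$, this vector is uniform in that space, so the edge is present with probability $1/9$.

If $\sigma=0$ and $\tau\neq0$, then $X$ lies in $F_\kappa$.
The edge is present exactly when $v_j-b(\kappa)\in V_X$, that is, when $\eta=\tau$.
This has probability $1/3$.

If $\sigma=\tau=0$, then $X$ is not selected.
When $\eta\neq0$, we have $V_Y=\F^k$, so $Y$ is selected.
When $\eta=0$, we have $V_Y=u^\perp$, and $(g,u\cdot b)$ vanishes at $\kappa\in K_Y$, so $Y$ is not selected.

Thus, when $m=1$, the edge is present with probability $\frac23\cdot\frac19+\frac29\cdot\frac13=\frac4{27}$.
Some endpoint is selected unless $\sigma=\tau=\eta=0$, so this happens with probability $\frac{26}{27}$.

\caseheading $m\geq2$.

Here $X$ is not selected, so the edge is absent.
A selected upper vertex has $\dim V_Y\geq k-1$, so $Y$ can be selected only if $m=2$ and $v_j\notin V_X$.
For $m=2$, the latter event has probability $8/9$.
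Given such a $v_j$, write $V_Y=u^\perp$ with $u$ normalized.
Then $(g,u\cdot b)$ restricts to a uniformly random linear map from the plane $K_Y$ to $\F^2$, which is injective with probability $\frac89\cdot\frac23$.
Hence, when $m=2$, the vertex $Y$ is selected with probability $\frac89\cdot\frac89\cdot\frac23=\frac{128}{243}$.

\medskip
Adding up the three cases gives
\begin{equation}\label{equation: pq}
    p=\frac13c_0+\frac4{27}c_1,\qquad q=c_0+\frac{26}{27}c_1+\frac{128}{243}c_2>0.
\end{equation}
The number of $k\times k$ matrices of rank $\rho$ over $\F$ is $\prod_{i=0}^{\rho-1}\frac{(3^k-3^i)^2}{3^\rho-3^i}$, as one sees by choosing the column space and then a linear map onto it.
Consequently,
\[
    c_1=\frac34(1-3^{-k})\,c_0<\frac34c_0,\qquad
    c_2=\frac3{64}(1-3^{1-k})\,c_1\leq\frac3{64}c_1.
\]
Hence $q\leq c_0+\frac{80}{81}c_1$, and
\[
    47p-12q\geq\left(\frac{47}3-12\right)c_0+\left(\frac{188}{27}-\frac{320}{27}\right)c_1=\frac{11}9(3c_0-4c_1)>0.
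\]
This proves Claim~\ref{claim: ratio}.
\end{claim}

We finish with the rounds of~\cite{pejic}.
Let $F^{(1)},F^{(2)},\ldots$ be independent copies of $F$, and assign each vertex to the first round in which it is selected, if there is one.
Let $H$ consist of those edges that, for some $t$, belong to $F^{(t)}$ and have both endpoints assigned to round $t$.
Every cycle of $H$ lies in a single $F^{(t)}$, so $H$ is $C_{10}$-free by Claim~\ref{claim: disjoint}.
The edge $XY$ enters $H$ in round $t$ exactly when it belongs to $F^{(t)}$ and no earlier round selects $X$ or $Y$.
By Claim~\ref{claim: ratio},
\[
    \Pr(XY\in E(H))=\sum_{t\geq1}(1-q)^{t-1}p=\frac pq>\frac{12}{47}.
\]
This holds for every edge of $L_r(n)$, so some outcome has $e(H)>\frac{12}{47}e(L_r(n))$.
\end{proof}

Using every second layer now gives the bound for the whole hypercube.

\begin{proof}[Proof of Theorem~\ref{main2}]
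Take the union of the graphs from Proposition~\ref{proposition: layer} over all odd $r\in[n]$.
No two of these layers share a vertex, so the union contains no $C_{10}$.
Since $e(L_r(n))=n\binom{n-1}{r-1}$ and $n\geq2$, we obtain
\[
    \ex(Q_n,C_{10})>\frac{12}{47}\sum_{r\text{ odd}}n\binom{n-1}{r-1}=\frac{12}{47}\,n2^{n-2}=\frac6{47}\,e(Q_n).\qedhere
\]
\end{proof}

\section{Concluding Remarks}

\paragraph{The gain in the lower bound.}
For $F_0$ alone, the quantities $p$ and $q$ are asymptotically $c_0/3$ and $4c_0/3$ as $r\to\infty$, which gives the ratio $1/4$ obtained in~\cite{pejic}.
By~\eqref{equation: pq}, the new blocks add asymptotically $c_0/9$ to $p$ and $11c_0/27$ to $q$, so they contribute at the better ratio $3/11$.
We use the same labels $b_i$ in both new kinds of blocks in order to keep $q$ small.
Indeed, when $\sigma=\eta=0$ in Case~2, the single event $\tau=0$ leaves both endpoints free for later rounds.

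\paragraph{The cycles used in the upper bound.}
The proof of Theorem~\ref{main} uses $C_{10}$-freeness only in Claims~\ref{claim: hexagon} and~\ref{claim: parallel}.
The same bound therefore holds for every subgraph of $Q_n$ that avoids the two embeddings of $C_{10}$ constructed there.
The other embeddings may allow a further improvement.

\paragraph{Open Questions.}
The value of $\pi_\square(C_{10})$ remains unknown, although the bounds now differ by a factor of less than two.
Is $\pi_\square(C_{10})<1/4$?
How far can the constant $12/47$ in Proposition~\ref{proposition: layer} be raised?

\paragraph{AI Disclosure.}
This note and its proofs were produced by an AI model.
No step relies on a computer calculation.

\appendix

\section{Appendix}

The determinant and coefficient arguments below follow the appendix of~\cite{pejic}.
The copies of $C_{10}$ in a layer were classified by Axenovich, Martin, and Winter~\cite{AMW}, and we rederive the list in terms of direction sequences.

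\begin{proof}[Proof of Lemma~\ref{lemma: block}]
After removing $W$ from every vertex, we may assume that $W=\varnothing$.
If $X$ and $Y=X\cup\{j\}$ are adjacent in the block, then $w_j-\beta\in\spn\{w_i:i\in X\}$.
This has two consequences.
\begin{itemize}
    \item[(i)] When $\beta$ is expanded in the basis $(w_i)_{i\in Y}$, the coefficient of $w_j$ is $1$.
    \item[(ii)] In any ordering of this basis, replacing $w_j$ by $\beta$ preserves the determinant.
\end{itemize}

Suppose that the block contains a cycle of length ten, and number its steps by $\mathbb Z_{10}$.
The steps alternately add and remove an element, and so do the steps in any one direction.
Successive occurrences of a direction are thus an odd number of steps apart, and this number is at least three.
Four occurrences would need twelve steps, so each direction on the cycle occurs exactly twice, in positions that differ by $\pm3$ or by $5$.

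In the cyclic list $0,3,6,9,2,5,8,1,4,7$, positions differing by $\pm3$ are adjacent and positions differing by $5$ are opposite.
The opposite pairs that are used must cut the rest of the list into arcs with an even number of entries.
Hence their number is $0$, $1$, $3$, or $5$, and if it is $3$, then they are consecutive in the list.
After choosing the initial vertex and renaming the directions, the direction sequence is, respectively,
\begin{align*}
    \omega_0&=(1,2,3,1,4,3,5,4,2,5),&\omega_1&=(1,2,3,4,5,1,4,5,2,3),\\
    \omega_3&=(1,2,3,4,5,1,2,5,4,3),&\omega_5&=(1,2,3,4,5,1,2,3,4,5).
\end{align*}
Up to renaming, $\omega_3$ and $\omega_5$ are unchanged by a shift of five positions.
For these two sequences we may therefore assume that the initial vertex is an upper vertex.

\caseheading The sequence is $\omega_0$ or $\omega_3$.

Carry an ordered basis around the cycle, replacing $w_j$ by $\beta$ when $j$ is removed and $\beta$ by $w_j$ when $j$ is added.
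By (ii), its determinant stays the same.
We record the basis after every second step, writing $j$ for $w_j$ and omitting the entries that never change:
\begin{align*}
    \omega_0,\text{ upper start: }&(1,3,4,5),\ (2,3,4,5),\ (2,1,4,5),\ (2,1,3,5),\ (2,1,3,4),\ (5,1,3,4);\\
    \omega_0,\text{ lower start: }&(\beta,2),\ (1,\beta),\ (\beta,3),\ (4,\beta),\ (\beta,5),\ (2,\beta);\\
    \omega_3,\text{ upper start: }&(1,3,5),\ (2,3,5),\ (2,4,5),\ (2,4,1),\ (5,4,1),\ (5,3,1).
\end{align*}
Each list ends with an odd permutation of its first entry.
So a non-zero element of $\F$ equals its own negative, which is impossible.

\caseheading The sequence is $\omega_1$.

The cycle contains a path with directions $(4,5,1,4,5)$.
After reversing it and exchanging the names $4$ and $5$ if necessary, it starts at an upper vertex.
Its vertices are then the unions of a fixed set $Z$ with $\{1,4\}$, $\{1\}$, $\{1,5\}$, $\{5\}$, $\{4,5\}$, and $\{4\}$.
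Modulo $\spn\{w_i:i\in Z\}$, property (i) gives $\beta\equiv w_1+w_5$ and $\beta\equiv w_4+w_5$.
Hence $w_1\equiv w_4$, although $Z\cup\{1,4\}$ indexes a basis.

\caseheading The sequence is $\omega_5$.

The upper vertices are the unions of a fixed set $Z$ with the triples of cyclically consecutive entries of $(1,3,5,2,4)$.
Work modulo $\spn\{w_i:i\in Z\}$, and let $y_0,\ldots,y_4$ be the images of $w_1,w_3,w_5,w_2,w_4$, with indices in $\mathbb Z_5$.
By (i), there are $s_i\in\F$ with $\beta\equiv y_i+s_iy_{i+1}+y_{i+2}$ for all $i$.
Since $y_0,y_1,y_2$ form a basis of the quotient, some linear functional $\varphi$ has $\varphi(y_0)=\varphi(y_2)=0$ and $\varphi(y_1)=1$.
The equation for $i=0$ gives $\varphi(\beta)=s_0$, and those for $i=1$ and $i=4$ give $\varphi(y_3)=\varphi(y_4)=s_0-1$.
The equation for $i=2$ then becomes $s_2(s_0-1)=1$.
By cyclic symmetry, $s_{i+2}(s_i-1)=1$ for all $i$.
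So no $s_i$ is $0$ or $1$, and all of them equal $2$.
But $2\cdot(2-1)\neq1$ in $\F$.
This contradiction proves Lemma~\ref{lemma: block}.
\end{proof}

\end{document}
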